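\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{\bf Every vertex is first or second on a colorful path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected graph with chromatic number $k$. Given a $k$-coloring of $G$, a path is colorful if it contains exactly one vertex of each color. Akbari, Khaghanpoor, and Moazzeni conjectured that, unless $G=C_7$, there is a $k$-coloring in which every vertex is the first vertex of a colorful path. We prove this up to one position: there is always a $k$-coloring in which every vertex is the first or the second vertex of a colorful path. This strengthens both the theorem of Alishahi, Taherkhani, and Thomassen, in which every vertex starts a path with $k-1$ vertices of distinct colors, and the theorem of Bendele and Rautenbach, in which every vertex lies somewhere on a colorful path. The coloring can be computed in polynomial time from any $k$-coloring, and the result extends to partitions into degenerate subgraphs. We also confirm the conjecture for critical graphs of girth at least $2k^3$. In general, it remains open for $k\geq 4$.
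\end{abstract}

\bigskip
\noindent All graphs are finite and simple; further notation is collected in Section~\ref{sec:terms}. For integers $a$ and $b$, we write $[a,b]$ for the set of integers $i$ with $a\leq i\leq b$.

\section{Introduction}

If a graph is colored with as few colors as possible, then its color classes have to be closely interwoven. One way to make this precise is in terms of paths. A \textbf{$k$-coloring} of a graph $G$ assigns one of $k$ colors to each vertex so that adjacent vertices receive different colors, and the \textbf{chromatic number} $\chi(G)$ is the least $k$ for which this is possible. A path in a colored graph is \textbf{rainbow} if its vertices have pairwise different colors. With respect to a $k$-coloring, a rainbow path with $k$ vertices is called \textbf{colorful}. By the Gallai--Roy Theorem, every $\chi(G)$-coloring of $G$ has a colorful path.

It is much less clear where such paths can start. Li~\cite{Li} showed that any one prescribed vertex of a connected graph $G$ starts a colorful path in some $\chi(G)$-coloring; see also Fung~\cite{Fung} and Lin~\cite{Lin}. The following conjecture (see~\cite{ALN,BB,Cameron}) asks for a single coloring that serves all vertices at once. The cycle $C_7$ has no such coloring and must be excluded.

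\begin{conjecture}[\textsc{Akbari}, \textsc{Khaghanpoor}, and \textsc{Moazzeni}]\label{conj}
Every connected graph $G\neq C_7$ has a $\chi(G)$-coloring in which every vertex is the first vertex of a colorful path.
\end{conjecture}

Let $k=\chi(G)$. The conjecture is trivial for $k\leq 2$, and Bessy and Bousquet~\cite{BB} proved it for $k=3$. It is also known if $G$ contains $K_k$~\cite{ALN}, if $G$ contains a cycle of length $k$~\cite{BR}, or if the circular chromatic number of $G$ equals $k$~\cite{ATT}.

For arbitrary connected graphs, the conjecture has been approached from two sides. The first approach keeps the starting vertex and shortens the path. Akbari, Liaghat, and Nikzad~\cite{ALN} obtained rainbow paths with $\lfloor k/2\rfloor$ vertices, and this was improved in~\cite{ATT} as follows.

\begin{theorem}[\textsc{Alishahi}, \textsc{Taherkhani}, and \textsc{Thomassen}, 2011]\label{thm:att}
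Every connected graph $G$ with $\chi(G)=k\geq 2$ has a $k$-coloring in which every vertex is the first vertex of a rainbow path with $k-1$ vertices.
\end{theorem}

The second approach keeps all $k$ colors and gives up control over the position of the vertex on the path. The next theorem, from~\cite{BR}, answered a question of Lin~\cite{Lin}.

\begin{theorem}[\textsc{Bendele} and \textsc{Rautenbach}, 2015]\label{thm:br}
Every connected graph $G$ has a $\chi(G)$-coloring in which every vertex lies on a colorful path.
\end{theorem}

Our main result keeps all colors and determines the position up to one step.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with $\chi(G)=k\geq 2$. Then $G$ has a $k$-coloring with a color class $S$ such that every vertex $x$ satisfies at least one of the following statements:
\begin{itemize}
\item[\upshape (a)] $x$ is the first vertex of a colorful path.
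\item[\upshape (b)] $x$ is the second vertex of a colorful path whose first vertex belongs to $S$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:br} is an immediate consequence. Theorem~\ref{thm:att} follows, for the same coloring, by deleting the last vertex of the path in case (a) and the first vertex in case (b). Since Theorem~\ref{thm:main} applies to $C_7$, alternative (b) cannot be omitted. Conjecture~\ref{conj} says that it can be omitted for all other graphs. We do not prove this, and the conjecture remains open for $k\geq 4$. We do prove it for critical graphs of large girth (Theorem~\ref{thm:girth}).

Let us describe the idea of the proof. The arguments in~\cite{ALN,BB} arrange all $k$ colors in a cyclic order and recolor the graph until every vertex starts a path that follows this order towards a given root. The difficulty is that the vertices close to the root run out of path. We arrange only $k-1$ of the colors cyclically and allow the remaining color to appear at any point of the cycle. A vertex that cannot avoid this color is a suitable root, since every short path that follows the order and reaches it can be completed to a colorful path. Further away from the root, we insert the remaining color whenever a path has gone once around the cycle. If this is impossible at a vertex $x$, then $x$ already has a neighbor of that color, and this neighbor gives (b).

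\section{Basic Terminology}\label{sec:terms}

Let $G$ be a graph with vertex set $V(G)$ and edge set $E(G)$. For $X\subseteq V(G)$, the subgraph induced by $X$ is denoted by $G[X]$. Paths and walks are written as sequences of vertices, so they have a first and a last vertex; a single vertex is a path. The \textbf{girth} of $G$ is the length of a shortest cycle. The graph $G$ is \textbf{$k$-critical} if $\chi(G)=k$ and $\chi(G-v)<k$ for all $v\in V(G)$.

Let $q\geq 1$, let $\Z_q$ be the group of integers modulo $q$, and let $*$ be a further symbol. A \textbf{$(q,*)$-coloring} of $G$ is a $(q+1)$-coloring $\varphi$ with color set $\Z_q\cup\{*\}$; the color $*$ need not be used. Vertices of color $*$ are \textbf{special}, and all other vertices are \textbf{ordinary}. We denote by $D_\varphi$ the digraph on the ordinary vertices in which $xy$ is an arc if and only if $xy\in E(G)$ and $\varphi(y)=\varphi(x)+1$. Digraphs of this kind go back to Guichard~\cite{Guichard}. The directed walks and paths of $D_\varphi$ are called \textbf{ascending}. Note that an ascending walk with at most $q$ vertices is a rainbow path.

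If $Z$ is a set of ordinary vertices, then \textbf{shifting $Z$ up} means adding $1$ to the color of every vertex of $Z$, and \textbf{shifting $Z$ down} means subtracting $1$.

\section{Proof of the main result}\label{sec:proof}

We use two known recoloring arguments and include their short proofs. The first is due to Akbari, Liaghat, and Nikzad~\cite{ALN} (see also~\cite{BB}). The second is a version of the standard argument for finding a colorful path from a single vertex; compare~\cite{Fung,Li,Lin}.

\begin{lemma}[Shifting]\label{lem:shift}
Let $\varphi$ be a $(q,*)$-coloring of $G$ and let $Z$ be a set of ordinary vertices. If no arc of $D_\varphi$ leaves $Z$, then shifting $Z$ up yields a $(q,*)$-coloring. If no arc of $D_\varphi$ enters $Z$, then shifting $Z$ down yields a $(q,*)$-coloring.
\end{lemma}

\begin{proof}
Suppose that the ends of an edge $xy$ have the same color after $Z$ is shifted up. Then exactly one of them, say $x$, lies in $Z$, and $\varphi(y)=\varphi(x)+1$. So $xy$ is an arc leaving $Z$. The second statement is symmetric.
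\end{proof}

Let $v$ be a special vertex and let $j\in\Z_q$. A \textbf{$j$-leg} at $v$ is an ascending path with $q$ vertices whose last vertex has color $j$ and is adjacent to $v$. A $(q,*)$-coloring is \textbf{reduced} if there is a $j$-leg at $v$ for every special vertex $v$ and every $j\in\Z_q$. Different legs are allowed to intersect.

\begin{lemma}\label{lem:legs}
If a $(q,*)$-coloring $\varphi$ of $G$ is not reduced, then $G$ has a $(q,*)$-coloring with fewer special vertices.
\end{lemma}

\begin{proof}
Suppose that there is no $j$-leg at the special vertex $v$. Let $Y$ be the set of neighbors of $v$ of color $j$, and let $Z\supseteq Y$ be the set of vertices from which an ascending walk leads to $Y$. No arc of $D_\varphi$ enters $Z$. Moreover, $Z$ contains no vertex of color $j+1$. Indeed, the number of vertices of an ascending walk from such a vertex to $Y$ would be a positive multiple of $q$, and its last $q$ vertices would form a $j$-leg at $v$.

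Now shift $Z$ down, using Lemma~\ref{lem:shift}. Afterwards no vertex of $Z$ has color $j$. As $Y\subseteq Z$, no neighbor of $v$ has color $j$, and so we can recolor $v$ with $j$.
\end{proof}

The proof of Theorem~\ref{thm:main} starts from a reduced coloring and enlarges, one vertex at a time, a set $F$ of vertices whose colors are final. We first describe what is required of $F$.

Let $\varphi$ be a $(q,*)$-coloring of $G$, let $F\subseteq V(G)$, and let $j\in\Z_q$. A special vertex $u\in F$ is \textbf{$j$-open} if, for every $\ell\in[0,q]$, there is a path with $\ell+1$ vertices in $G[F]$ that starts at $u$ and whose other vertices have the colors
$$j+1,\ j+2,\ \ldots,\ j+\ell$$
in some order. The paths for different values of $\ell$ need not be related to each other.

A \textbf{route} of an ordinary vertex $x\in F$ is an ascending path $x_1x_2\ldots x_d$ in $G[F]$ with $x_1=x$ and $d\in[1,q]$ that satisfies at least one of the following conditions:
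\begin{itemize}
\item[(R1)] $x_d$ has a special neighbor in $F$ that is $\varphi(x_d)$-open.
\item[(R2)] $d=q$, and $x_1$ has a special neighbor in $F$.
\end{itemize}
The pair $(\varphi,F)$ is \textbf{admissible} if
\begin{itemize}
\item[(A1)] $F$ is non-empty and contains all special vertices,
\item[(A2)] every special vertex is $j$-open for some $j\in\Z_q$, and
\item[(A3)] every ordinary vertex of $F$ has a route.
\end{itemize}
Open vertices and routes depend only on the coloring of $G[F]$. Hence they are preserved when vertices outside $F$ are recolored or added to $F$.

\begin{proposition}\label{prop:paths}
Let $(\varphi,F)$ be an admissible pair and let $x\in F$. Then $x$ is the first vertex of a colorful path, or $x$ is the second vertex of a colorful path whose first vertex is special.
\end{proposition}

\begin{proof}
If $x$ is special, then (A2) with $\ell=q$ gives a colorful path starting at $x$. So assume that $x$ is ordinary and let $x_1x_2\ldots x_d$ be a route of $x$.

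Suppose that (R1) holds. Let $j=\varphi(x_d)$ and let $u$ be a $j$-open neighbor of $x_d$. The route has the colors $j-d+1,\ldots,j$. Taking $\ell=q-d$, we find a path $P$ that starts at $u$ and whose other vertices have the colors $j+1,\ldots,j+q-d$. These two sets of colors partition $\Z_q$. In particular, $P$ is disjoint from the route, and the route followed by $P$ is a colorful path starting at $x$.

If (R2) holds, then $x$ has a special neighbor $u$, and $ux_1x_2\ldots x_q$ is a colorful path.
\end{proof}

\begin{proposition}\label{prop:start}
Let $\varphi$ be a reduced $(q,*)$-coloring with at least one special vertex. For every special vertex $v$ and every $j\in\Z_q$, choose a $j$-leg at $v$. Let $F$ consist of the special vertices and the vertices of the chosen legs. Then $(\varphi,F)$ is admissible.
\end{proposition}

\begin{proof}
Condition (A1) is clear. Let $v$ be special, let $j\in\Z_q$, and let $\ell\in[0,q]$. Start at $v$ and traverse the last $\ell$ vertices of the chosen $(j+\ell)$-leg at $v$ backwards. These vertices have the colors $j+\ell,j+\ell-1,\ldots,j+1$. Thus $v$ is $j$-open for \emph{every} $j\in\Z_q$, which gives (A2). An ordinary vertex $x\in F$ lies on a chosen leg, and by what we have just shown, the part of this leg that starts at $x$ satisfies (R1). This gives (A3).
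\end{proof}

It remains to extend an admissible pair to the whole graph.

\begin{theorem}\label{thm:extend}
Let $G$ be a connected graph and let $(\varphi,F)$ be an admissible pair with $F\neq V(G)$. Then there are a vertex $x\notin F$ and a $(q,*)$-coloring $\varphi'$ that agrees with $\varphi$ on $F$ such that $(\varphi',F\cup\{x\})$ is admissible.
\end{theorem}

\begin{proof}
Let $Z=V(G)\setminus F$. By (A1), all vertices of $Z$ are ordinary. Call a vertex $x\in Z$ \textbf{ready} if it has a $\varphi(x)$-open neighbor or if $D_\varphi$ has an arc from $x$ to $F$. The theorem follows from two claims.

\begin{claim}\label{cl:ready}
By shifting $Z$ up at most $q-1$ times, we obtain a $(q,*)$-coloring in which some vertex is ready.
\end{claim}

\begin{proof}
As long as no vertex is ready, no arc leaves $Z$, and Lemma~\ref{lem:shift} allows us to shift $Z$ up. Since $G$ is connected, there is an edge $xy$ with $x\in Z$ and $y\in F$. If $y$ is ordinary, let $j=\varphi(y)-1$. If $y$ is special, use (A2) to choose $j$ such that $y$ is $j$-open. In both cases $x$ is ready as soon as it has color $j$. Unless some vertex becomes ready earlier, this happens after at most $q-1$ shifts.
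\end{proof}

The shifts change no color in $F$ and create no special vertex, so the pair stays admissible. We again write $\varphi$ for the resulting coloring.

\begin{claim}\label{cl:add}
If $x$ is ready, then $(\varphi',F\cup\{x\})$ is admissible, where either $\varphi'=\varphi$, or $\varphi'$ arises from $\varphi$ by recoloring $x$ with $*$.
\end{claim}

\begin{proof}
Only the vertex $x$ has to be checked. If $x$ has a $\varphi(x)$-open neighbor, then the path consisting of $x$ alone satisfies (R1), and we take $\varphi'=\varphi$. Otherwise, $D_\varphi$ has an arc $xy_1$ with $y_1\in F$. By (A3), the vertex $y_1$ has a route $y_1y_2\ldots y_d$. We distinguish three cases.

\emph{Case 1: $d<q$.} Then the route of $y_1$ satisfies (R1). Hence so does the ascending path $xy_1\ldots y_d$, and we take $\varphi'=\varphi$.

\emph{Case 2: $d=q$ and $x$ has a special neighbor.} This neighbor lies in $F$ by (A1). Hence $xy_1\ldots y_{q-1}$ satisfies (R2), and we take $\varphi'=\varphi$.

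\emph{Case 3: $d=q$ and $x$ has no special neighbor.} Then recoloring $x$ with $*$ yields a $(q,*)$-coloring $\varphi'$. Let $j=\varphi(x)$ be the old color of $x$. For $i\in[1,q]$, the vertex $y_i$ has color $j+i$. So the paths $xy_1\ldots y_\ell$ with $\ell\in[0,q]$ show that $x$ is $j$-open with respect to $(\varphi',F\cup\{x\})$.
\end{proof}

Claims~\ref{cl:ready} and~\ref{cl:add} together prove Theorem~\ref{thm:extend}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=k-1$ and choose a $(q,*)$-coloring of $G$ with as few special vertices as possible. It is reduced by Lemma~\ref{lem:legs}, and it has a special vertex because $\chi(G)>q$. Proposition~\ref{prop:start} gives an admissible pair, and repeated application of Theorem~\ref{thm:extend} gives an admissible pair $(\varphi,V(G))$. By Proposition~\ref{prop:paths}, the coloring $\varphi$ and the class $S=\varphi^{-1}(*)$ are as required.
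\end{proof}

Routes that satisfy only (R2) arise in Case~2 of Claim~\ref{cl:add} and nowhere else. This is the one point at which the proof falls short of Conjecture~\ref{conj}.

\section{Applications of the method}

\subsection{Partitions into degenerate subgraphs}

Let $\mathcal{P}$ be a class of graphs that contains $K_1$ and is closed under isomorphism, induced subgraphs, and disjoint unions. A \textbf{$\mathcal{P}$-coloring} of $G$ is an assignment of colors to the vertices such that each color class induces a graph in $\mathcal{P}$. Let $\chi_{\mathcal{P}}(G)$ be the least number of colors in a $\mathcal{P}$-coloring of $G$. For the class of forests this is the vertex arboricity, and for the class of $s$-degenerate graphs it is the point partition number of Lick and White~\cite{LW}. Colorful paths are defined as before.

\begin{theorem}\label{thm:property}
Let $G$ be a connected graph with $\chi_{\mathcal{P}}(G)=k\geq 2$. Then $G$ has a $\mathcal{P}$-coloring with $k$ colors in which every vertex is the first or the second vertex of a colorful path.
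\end{theorem}

\begin{proof}
We repeat Section~\ref{sec:proof} with $\mathcal{P}$-colorings that use the color set $\Z_{k-1}\cup\{*\}$. The only facts about colorings used there are Lemma~\ref{lem:shift} and the fact that a vertex may be given any color that is missing from its neighborhood. The latter operation deletes a vertex from one class and adds it as an isolated vertex to another, so it preserves $\mathcal{P}$-colorings. For Lemma~\ref{lem:shift}, suppose that no arc leaves $Z$. After $Z$ is shifted up, the class of color $j$ is the union of $\varphi^{-1}(j)\setminus Z$ and $\varphi^{-1}(j-1)\cap Z$. Both sets induce graphs in $\mathcal{P}$, and an edge between them would be an arc leaving $Z$. Hence their union induces a graph in $\mathcal{P}$. Shifting down is symmetric.
\end{proof}

\subsection{Critical graphs of large girth}

If a color class consists of a single vertex and there are no short cycles, then shifting alone removes alternative (b). The graphs in the next theorem contain neither $K_k$ nor a cycle of length $k$.

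\begin{theorem}\label{thm:girth}
Let $k\geq 3$ and let $G$ be a $k$-critical graph of girth at least $2k^3$. Then $G$ has a $k$-coloring in which every vertex is the first vertex of a colorful path.
\end{theorem}

\begin{proof}
Being $k$-critical, $G$ is connected and has minimum degree at least $k-1\geq 2$. We use colorings $\psi\colon V(G)\to\Z_k$, regarded as $(k,*)$-colorings without special vertices. For adjacent vertices $x$ and $y$, let $\delta(x,y)\in[1,k-1]$ be the integer congruent to $\psi(y)-\psi(x)$ modulo $k$. For a cycle $C$ with a direction of traversal, let $W(C)$ be the sum of $\delta$ along $C$. If a set $Z$ with no leaving arc is shifted up, then $\delta$ decreases by $1$ on every step out of $Z$ and increases by $1$ on every step into $Z$. So $W(C)$ does not change.

Since $G$ is $k$-critical, we can start with a coloring in which color $0$ is used exactly once. Represent the colors by the integers in $[0,k-1]$, and let $t$ be the number of steps of $C$ at which the color decreases. Then $W(C)=kt$. These steps divide $C$ into $t$ paths with increasing colors, each of which has at most $k-1$ vertices of non-zero color. Hence $|V(C)|\leq (k-1)t+1$, and therefore
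\begin{equation}\label{eq:winding}
W(C)-|V(C)|\ \geq\ t-1\ \geq\ \frac{|V(C)|-k}{k-1}.
\end{equation}

Fix a vertex $r$ and let $F$ be the set of vertices from which an ascending path leads to $r$. As in~\cite{ALN}, while $F\neq V(G)$ we shift $V(G)\setminus F$ up; no arc leaves this set. Since $G$ is connected, $F$ grows after at most $k-1$ shifts. In the end, every vertex starts an ascending path to $r$, and $W(C)-|V(C)|$ still satisfies the bound in~\eqref{eq:winding}.

We claim that every path $P$ with at most $2k-3$ edges that ends at $r$ is now ascending. Let $Q$ be an ascending path from the first vertex of $P$ to $r$, and suppose that $Q\neq P$. Then there is a cycle $C$ consisting of a subpath of $Q$ and a subpath of $P$. Traverse $C$ in the direction of $Q$. We have $\delta=1$ on the steps of the first subpath and $\delta\leq k-1$ on the remaining ones, so $W(C)-|V(C)|\leq(2k-3)(k-2)$. By~\eqref{eq:winding},
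$$|V(C)|\leq (k-1)(k-2)(2k-3)+k<2k^3,$$
contrary to the girth condition. This proves the claim.

Now let $x\in V(G)$ and let $Q$ be an ascending path from $x$ to $r$. If $Q$ has at least $k$ vertices, then its first $k$ vertices form a colorful path. Otherwise, $Q$ has at most $k-2$ edges. As $G$ has minimum degree at least $2$ and girth larger than $2k-3$, we can extend $Q$ beyond $x$ by $k-1$ further vertices to a path with at most $2k-3$ edges. This path is ascending by the claim. Hence $x$ and the $k-1$ new vertices form a colorful path starting at $x$.
\end{proof}

\section{Appendix: Constructing the coloring}

Finding a $\chi(G)$-coloring is NP-hard, but this is the only obstacle to making Theorem~\ref{thm:main} efficient. Algorithm~\ref{alg} takes any $k$-coloring of a connected graph, optimal or not. It either saves a color or returns a $k$-coloring with the properties stated in Theorem~\ref{thm:main}.

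\begin{algorithm}[H]
\caption{Colorful paths}\label{alg}
\textbf{Input:} A connected graph $G$ and a $(q,*)$-coloring $\varphi$ of $G$, where $q=k-1\geq 1$.\\
\textbf{Output:} A $(k-1)$-coloring, or a $k$-coloring as in Theorem~\ref{thm:main}.
\begin{algorithmic}[1]
\While{there are a special vertex $v$ and $j\in\Z_q$ with no $j$-leg at $v$}
\State recolor as in the proof of Lemma~\ref{lem:legs}
\EndWhile
\If{there is no special vertex}
\State \Return the $(k-1)$-coloring $\varphi$
\EndIf
\State form the set $F$ as in Proposition~\ref{prop:start}
\While{$F\neq V(G)$}
\State shift $V(G)\setminus F$ up until some vertex $x$ is ready
\State add $x$ to $F$ as in Claim~\ref{cl:add}, recoloring it with $*$ in Case~3
\EndWhile
\State \Return $\varphi$ and $S=\varphi^{-1}(*)$
\end{algorithmic}
\end{algorithm}

The algorithm does not need to decide whether a given vertex is $j$-open. When a special vertex enters $F$, we record one color $j$ for which the proof shows it to be $j$-open, and when an ordinary vertex enters $F$, we record its route. Readiness is tested with the recorded colors only, which is all that the proof of Claim~\ref{cl:ready} requires. Correctness then follows from Lemma~\ref{lem:legs}, Propositions~\ref{prop:paths} and~\ref{prop:start}, and the proof of Theorem~\ref{thm:extend}.

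Let $G$ have $n$ vertices and $m\geq 1$ edges. There is a $j$-leg at $v$ if and only if the set $Z$ in the proof of Lemma~\ref{lem:legs} contains a vertex of color $j+1$. Thus one search in $D_\varphi$, taking time $O(m)$, finds a $j$-leg at $v$ or shows that none exists. Each round of the first loop needs at most $kn$ searches and removes a special vertex, so there are at most $n$ rounds. The second loop has at most $n$ rounds, each with fewer than $k$ shifts. Hence the total running time is $O(kn^2m)$.

\end{document}
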